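\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newcommand{\1}{\mathds{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\allowdisplaybreaks

\title{\large\bf Peak-over-Threshold Estimators for Spectral Tail Processes:\\ Random Thresholds over the Whole Intermediate Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract\ }
Drees and Kne\v{z}evi\'c [Extremes 23: 465--491, 2020] showed that the forward and backward estimators of the spectral tail process have the same limit for random and for deterministic thresholds. Their conditions exclude both very high and very low intermediate thresholds and involve third moments of the cluster size. We prove the result, with pre-asymptotic centering, for every intermediate threshold sequence. We assume only the standard anti-clustering condition and $\beta$-mixing at the rate $o(h^{-2})$. This rate cannot be relaxed to $O(h^{-2})$. For order statistics as thresholds, we give a necessary and sufficient condition for the two versions of the forward estimator to be equivalent, and we show that a negligible bias at the deterministic threshold is not enough.

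\medskip\noindent{\bf Keywords\ }
Absolute regularity $\cdot$ Maximal coupling $\cdot$ Regular variation $\cdot$ Spectral tail process $\cdot$ Threshold selection

\medskip\noindent{\bf Mathematics Subject Classification (2020)\ } 62G32 $\cdot$ 62M10 $\cdot$ 60F17

\section{Introduction}

Large values of a time series tend to arrive in groups, and the harm they do depends on the shape of these groups as well as on the marginal tail. For heavy-tailed series this shape is described by the spectral tail process of \citet{BS}.

Let $(X_t)_{t\in\Z}$ be a non-negative, strictly stationary time series that is regularly varying with index $\alpha>0$. Thus, as $u\to\infty$, the finite-dimensional distributions of $(X_t/u)_{t\in\Z}$ given $X_0>u$ converge to those of a tail process $(Y_t)_{t\in\Z}$. One has $Y_t=Y_0\Theta_t$, where $P\{Y_0>y\}=y^{-\alpha}$ for $y\ge1$ and the spectral tail process $(\Theta_t)_{t\in\Z}$ is independent of $Y_0$. By the time change formula \citep[Theorem 3.1]{BS},
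\begin{equation}\label{tcf}
E\big[g(\Theta_t)\1\{\Theta_t>0\}\big]=E\big[\Theta_{-t}^\alpha\, g(1/\Theta_{-t})\1\{\Theta_{-t}>0\}\big]
\end{equation}
for measurable $g\ge0$. We write $F$ and $F^{(\Theta_t)}$ for the cdfs of $X_0$ and $\Theta_t$, and a bar for the corresponding survival function.

Suppose that $X_{1-\tilde t},\dots,X_{n+\tilde t}$ are observed, and let $N_n(u):=\sum_{i=1}^n\1\{X_i>u\}$. For lags $1\le|t|\le\tilde t$, \citet{DSW} and \citet{DDSW} estimate $F^{(\Theta_t)}$ by the forward and the backward estimator
\begin{align*}
\hat F_{n,u}^{(f,t)}(x)&:=\frac1{N_n(u)}\sum_{i=1}^n\1\{X_{i+t}/X_i\le x,\ X_i>u\},\\
\hat F_{n,u}^{(b,t)}(y)&:=1-\frac1{N_n(u)}\sum_{i=1}^n\Big(\frac{X_{i-t}}{X_i}\Big)^{\hat\alpha_{n,u}}\1\{X_{i-t}/X_i<1/y,\ X_i>u\},
\end{align*}
where $\hat\alpha_{n,u}:=N_n(u)/\sum_{i=1}^n\log^+(X_i/u)$. Their theory concerns deterministic thresholds $u_n$ that are \emph{intermediate}, that is,
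\[
v_n:=\bar F(u_n)\to0,\qquad k_n:=nv_n\to\infty .
\]
\citet[Theorem 2.1]{DK} proved that the limit is unchanged if $u_n$ is replaced with a random threshold $\hat u_n$ such that $\hat u_n/u_n\to1$ in probability.

Their proof divides the sample into nearly independent blocks of a length $r_n$ with $r_nv_n\to0$ and $r_n=o(k_n^{1/2})$. Even under geometric $\beta$-mixing, this covers only the range $\log^2n\ll k_n\ll n/\log n$. A rate $\beta_h=O(h^{-b})$ gives $n^{2/(b+1)}\ll k_n\ll n^{b/(b+1)}$, which is a narrow window if $b$ is close to 2. They also need a summability condition on triples of exceedances, two moment conditions on logarithmic excesses, and continuity of $F^{(\Theta_t)}$.

Some of these assumptions have been avoided in related problems. \citet{KSW} treat the forward estimator with order statistics for functions of geometrically ergodic Markov chains. They obtain finite-dimensional convergence if $v_n(\log n)^{1+\eta}\to0$; see \citet{KS} for a systematic account of the block method. \citet{DN} and \citet{DJN} extend the theory of \citet{DR} to sliding blocks. The latter paper handles multi-parameter families of sets with only second moments of the cluster size, for deterministic thresholds, but both papers keep the restrictions on $r_n$. \citet{DM} work under strong mixing and impose other relations between sample size and threshold. Random and deterministic thresholds are compared for averages of excesses by \citet{St} and \citet{DHS}. For long memory linear processes, \citet{SOS} find that the two limits can differ.

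Our aim is to determine what is really needed. We show that, if $\beta_h=o(h^{-2})$, the anti-clustering condition of \citet{Sm} alone gives the joint functional limit theorem for \emph{all} intermediate thresholds, deterministic or random. At this mixing rate Smith's condition is also necessary for the central limit theorem for $N_n(u_n)$ with its usual variance, and with $O(h^{-2})$ in place of $o(h^{-2})$ the result is false. The main tool is an approximation of the whole sample by independent blocks of length $o(1/v_n)$. It remains valid when the actual blocks of this length are too dependent to be coupled exactly. We do not know whether strong mixing at the same rate would suffice.

Section \ref{sec:res} contains a general theorem that includes Theorem 2.1 of \citet{DK}, followed by the results on the whole intermediate range, on order statistics and on the bootstrap. Section \ref{sec:ex} shows that neither the mixing rate nor the local bias condition can be dispensed with. Stochastic recurrence equations are discussed in Appendix A, and the proofs are given in Appendix B.

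\section{Asymptotic results}\label{sec:res}

Fix an intermediate sequence $u_n$ and numbers $x_0\ge0$, $y_0>0$. Lags always satisfy $1\le |t|\le\tilde t$. To separate the random error from the bias, we center the estimators at their pre-asymptotic counterparts
\begin{align*}
F_u^{(f,t)}(x)&:=P(X_t/X_0\le x\mid X_0>u),\\
F_u^{(b,t)}(y)&:=1-E\big[(X_{-t}/X_0)^{\alpha_u}\1\{X_{-t}/X_0<1/y\}\mid X_0>u\big],
\end{align*}
where $1/\alpha_u:=E[\log(X_0/u)\mid X_0>u]\to1/\alpha$. These are deterministic functions of $u$, which we may evaluate at a random threshold. Put
\[
W_{n,u}^{(\sharp,t)}:=k_n^{1/2}\big(\hat F_{n,u}^{(\sharp,t)}-F_u^{(\sharp,t)}\big),\qquad \sharp\in\{f,b\}.
\]
Let $W_{n,u}$ be the collection of all these processes, with the forward ones restricted to $[x_0,\infty)$ and the backward ones to $[y_0,\infty)$. Weak convergence $\rightsquigarrow$ refers to the supremum norm.

The dependence conditions are imposed above a \emph{floor}, by which we mean a sequence $a_n\le u_n$ with $\liminf a_n/u_n>0$. A random threshold $\hat u_n$ is \emph{admissible} if
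\[
\hat u_n/u_n\to1\ \text{ in probability}\qquad\text{and}\qquad P\{\hat u_n\ge a_n\}\to1 .
\]
For $a_n=(1-\eps)u_n$ the second requirement follows from the first. Define
\[
X_{n,i}:=u_n^{-1}(X_{i-\tilde t},\dots,X_{i+\tilde t})\1\{X_i>a_n\}.
\]
Let $\beta_{n,h}$ be the largest coefficient of absolute regularity between $(X_{n,i})_{1\le i\le j}$ and $(X_{n,i})_{j+h<i\le n}$, taken over all $j$. We use the following conditions.

\begin{description}
\item[(A)] For all lags, $F_{u_n}^{(f,t)}\to F^{(\Theta_t)}$ uniformly on $[x_0,\infty)$ and $F_{u_n}^{(b,t)}\to F^{(\Theta_t)}$ uniformly on $[y_0,\infty)$.
\item[(B)] There are integers $1\le l_n=o(r_n)$ with $r_nv_n\to0$ such that at least one of the following holds:
\begin{description}
\item[(B1)] $n\beta_{n,l_n}/r_n\to0$;
\item[(B2)] $\sum_{j=0}^{J_n}\big(2^jl_n\,\beta_{n,2^jl_n}\big)^{1/2}=o(v_n^{1/2})$, where $J_n:=\min\{j\ge0\mid 2^jl_n\ge k_n^{1/2}\}$.
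\end{description}
\item[(C)] $\displaystyle\lim_{m\to\infty}\limsup_{n\to\infty}\sum_{h=m}^{r_n}P(X_h>a_n\mid X_0>a_n)=0$.
\item[(H)] For all $\eta>0$,
\[
\lim_{L\to\infty}\limsup_{n\to\infty}P\Big\{\Big|\sum_{i=1}^n\Big(\log^+\frac{X_i}{Lu_n}-E\log^+\frac{X_i}{Lu_n}\Big)\Big|>\eta k_n^{1/2}\Big\}=0.
\]
\end{description}

Condition (A) holds if $\Theta_t$ has no atoms in $[\min(x_0,y_0),\infty)$, but it does not exclude atoms. Under the other conditions it is equivalent to uniform consistency of the estimators. Condition (B1) is the usual block condition without the requirement $r_n=o(k_n^{1/2})$. Condition (B2) is the new alternative. It involves the sample size only through the point at which the sum is cut off. Condition (C) is Smith's condition. Condition (H) says that the very largest observations do not disturb $\hat\alpha_{n,u}$. It is needed only for the backward estimator, and we verify it in Lemma \ref{lem:H} and Theorem \ref{thm:all}.

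For $z=(z_{-\tilde t},\dots,z_{\tilde t})$ let
\begin{align*}
\phi_0(z)&:=\log^+z_0, & \phi_{2,x}^t(z)&:=\1\{z_t/z_0>x,\ z_0>1\},\\
\phi_1(z)&:=\1\{z_0>1\}, & \phi_{3,y}^t(z)&:=(z_{-t}/z_0)^\alpha\1\{z_{-t}/z_0<1/y,\ z_0>1\}.
\end{align*}
Let $Z$ be the centered Gaussian process indexed by these functions with covariance
\begin{equation}\label{cov}
c(f,g):=\sum_{h\in\Z}E\big[f(\bar Y_0)g(\bar Y_h)\big],\qquad \bar Y_h:=(Y_{h-\tilde t},\dots,Y_{h+\tilde t}).
\end{equation}
The series converge under (B) and (C) by Proposition \ref{prop:emp}. The limit process $W$ has the components
\begin{align*}
W^{(f,t)}(x)&:=\bar F^{(\Theta_t)}(x)Z(\phi_1)-Z(\phi_{2,x}^t),\\
W^{(b,t)}(y)&:=\bar F^{(\Theta_t)}(y)Z(\phi_1)-Z(\phi_{3,y}^t)+\big(\alpha Z(\phi_1)-\alpha^2Z(\phi_0)\big)E\big[\log\Theta_t\,\1\{\Theta_t>y\}\big].
\end{align*}
Up to a global sign, which does not affect its law, this is the limit in \citet{DDSW} and \citet{DK}.

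\begin{Thm}\label{thm:main}
Suppose that (B) and (C) hold and that $\hat u_n$ is admissible.
\begin{enumerate}
\item[(i)] $W_{n,\hat u_n}^{(f,t)}-W_{n,u_n}^{(f,t)}\to0$ in probability, uniformly on $[0,\infty)$. If (H) holds, then also $W_{n,\hat u_n}^{(b,t)}-W_{n,u_n}^{(b,t)}\to0$ in probability, uniformly on $[y_0,\infty)$.
\item[(ii)] If (A) and (H) hold, then $W_{n,\hat u_n}\rightsquigarrow W$. The forward components converge without (H) and without the second half of (A).
\end{enumerate}
\end{Thm}

The sequence $u_n$ is itself admissible. Part (i) can be written as
\begin{equation}\label{diff}
k_n^{1/2}\big(\hat F_{n,\hat u_n}^{(\sharp,t)}-\hat F_{n,u_n}^{(\sharp,t)}\big)=k_n^{1/2}\big(F_{\hat u_n}^{(\sharp,t)}-F_{u_n}^{(\sharp,t)}\big)+o_P(1).
\end{equation}
So the two versions of an estimator are equivalent if and only if their pre-asymptotic targets are. One may center at $F^{(\Theta_t)}$ in (ii) whenever
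\begin{equation}\label{bias}
F_{\hat u_n}^{(\sharp,t)}-F^{(\Theta_t)}=o_P(k_n^{-1/2})\quad\text{uniformly}.
\end{equation}

\begin{Lem}\label{lem:H}
Condition (H) holds under (B1) if
\begin{equation}\label{logC}
\lim_{m\to\infty}\limsup_{n\to\infty}\frac1{v_n}\sum_{h=m}^{r_n}E\Big[\log^+\frac{X_0}{u_n}\,\log^+\frac{X_h}{u_n}\Big]=0.
\end{equation}
\end{Lem}

We can now compare with \citet{DK}, taking $a_n=(1-\eps)u_n$. Their mixing condition contains (B1), and the first of the three parts of their cluster condition implies (C) and \eqref{logC}. Their bias conditions, which are required at all thresholds $s_nu_n$ with $s_n\to1$, imply (A) and \eqref{bias}. Here one uses that $z^a$ is Lipschitz in $a$ near $\alpha$, uniformly for $z\le1/y_0$. Hence their theorem remains true without the condition on triples, the moment condition of order $1+\delta$, the continuity of $F^{(\Theta_t)}$ and the restriction $r_n=o(k_n^{1/2})$.

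\subsection*{The whole intermediate range}

Let $\beta_h$ be the coefficient of absolute regularity between $(X_t)_{t\le0}$ and $(X_t)_{t\ge h}$, and put $\Gamma:=\sum_{h\in\Z}P\{Y_h>1\}$. The following condition is a property of the time series alone.
\begin{description}
\item[(C$_\infty$)] The relation in (C) holds for all sequences $a_n\to\infty$ and $r_n=o(1/\bar F(a_n))$.
\end{description}

\begin{Thm}\label{thm:all}
Suppose that $\beta_h=o(h^{-2})$.
\begin{enumerate}
\item[(i)] If (C$_\infty$) holds, then (B), (C) and (H) hold for every intermediate sequence $u_n$ and every floor. In particular, if $\Theta_t$ has no atoms in $[\min(x_0,y_0),\infty)$ for any lag, then
\[
W_{n,\hat u_n}\rightsquigarrow W
\]
whenever $v_n\to0$, $nv_n\to\infty$ and $\hat u_n/u_n\to1$ in probability.
\item[(ii)] (C$_\infty$) holds if and only if $\Gamma<\infty$ and $k_n^{-1/2}(N_n(u_n)-k_n)\rightsquigarrow\mathcal N(0,\Gamma)$ for every intermediate sequence $u_n$.
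\end{enumerate}
\end{Thm}

No condition on logarithmic moments appears, although the backward estimator depends on $\hat\alpha_{n,u}$.

\subsection*{Order statistics}

Let $\tilde u_n:=X_{n-\lfloor k_n\rfloor:n}$. The second part of the next lemma shows that, for this threshold, the cluster condition is needed only at the level $u_n$ itself.

\begin{Lem}\label{lem:os}
Suppose that (B) holds for the floor $(1-\eps)u_n$.
\begin{enumerate}
\item[(i)] If (C) holds for this floor, then $X_{n-j_n:n}$ is admissible whenever $j_n/k_n\to1$.
\item[(ii)] If $F$ is continuous, $r_n=o(k_n^{1/2})$ and (C) holds for the floor $u_n$, then there is a floor for which (B) and (C) hold and $\tilde u_n$ is admissible.
\end{enumerate}
\end{Lem}

For continuous $F$, put $u_n(\tau):=F^\leftarrow\big(1-v_n(1+\tau k_n^{-1/2})\big)$. For $\tau\ne0$ define
\[
q_n^t(\tau,x):=P\big(X_t/X_0\le x\ \big|\ X_0\text{ lies between }u_n\text{ and }u_n(\tau)\big).
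\]

\begin{Thm}\label{thm:os}
Suppose that $F$ is continuous, (B) and (C) hold, and $\tilde u_n$ is admissible. Let $T\subset[0,\infty)$. Then
\[
k_n^{1/2}\sup_{x\in T}\big|\hat F_{n,\tilde u_n}^{(f,t)}(x)-\hat F_{n,u_n}^{(f,t)}(x)\big|\to0\quad\text{in probability}
\]
if and only if
\begin{equation}\label{local}
\sup_{x\in T}\big|q_n^t(\tau,x)-F_{u_n}^{(f,t)}(x)\big|\to0\qquad\text{for all }\tau\ne0 .
\end{equation}
\end{Thm}

Condition \eqref{local} involves no rate. It holds for every intermediate sequence if $P(X_t/X_0\le x\mid X_0=u)$ converges uniformly on $T$ as $u\to\infty$. In that case the two versions are equivalent even if the bias dominates the random error.

\subsection*{Multiplier block bootstrap}

Cut $\{1,\dots,n\}$ into consecutive blocks $I_j$ of length $b_n$, of which the last may be shorter. Let $\xi_j$ be iid with mean 0 and variance 1, independent of the time series. As in \citet{DDSW}, the bootstrap estimators $\hat F_{n,u}^{*(\sharp,t)}$ are obtained by giving the weight $1+\xi_j$ to all summands with $i\in I_j$, including those in $N_n(u)$ and $\hat\alpha_{n,u}$. Let $W_n^*$ collect the processes $k_n^{1/2}(\hat F_{n,\hat u_n}^{*(\sharp,t)}-\hat F_{n,\hat u_n}^{(\sharp,t)})$.

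\begin{Thm}\label{thm:boot}
Suppose that $\beta_h=o(h^{-2})$, that (C$_\infty$) and (A) hold, and that $\hat u_n/u_n\to1$ in probability. If $b_n\to\infty$ and $b_nv_n\to0$, then $W_n^*\rightsquigarrow W$ conditionally on the data. That is, the bounded Lipschitz distance between the conditional law of $W_n^*$ and the law of $W$ tends to 0 in outer probability.
\end{Thm}

\section{Counterexamples}\label{sec:ex}

In this section the $R_t$ are iid with $P\{R_t>z\}=1/z$ for $z\ge1$. The first example shows that the mixing rate in Theorem \ref{thm:all} is optimal.

\begin{Ex}
Let $L_t$ be iid positive integers with $P\{L_t\ge j\}=j^{-3}$, independent of $(R_t)_{t\in\Z}$. Put
\[
V_t:=\max\{L_s\mid s\le t<s+L_s\},\qquad X_t:=\max(R_t,V_t).
\]
We have $P\{V_0>u\}\le\sum_{j\ge0}P\{L_0>\max(u,j)\}=O(u^{-2})$. Hence $\bar F(u)\sim1/u$, and $P\{X_0>u,X_h>u\}=O(u^{-2})$ uniformly in $h\ge1$. So the series is regularly varying with $\Theta_t=0$ for $t\ne0$, and (C$_\infty$) holds.

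If $(X_t)_{t\ge h}$ is computed from the $L_s$ with $s\ge1$ only, it becomes independent of $(X_t)_{t\le0}$. This changes it with probability at most $\sum_{j\ge h}P\{L_0>j\}$. Therefore $\beta_h=O(h^{-2})$.

Take $u=u_n=n^{1/3}$, so that $k_n^{1/2}\sim u$. Here $W^{(f,1)}(1/2)=0$, but we claim that $W_{n,u_n}^{(f,1)}(1/2)$ does not tend to 0. The covariances of the exceedance indicators are $O(\min(u^{-2},h^{-2}))$, so $N_n(u)/k_n\to1$ in probability. Moreover, $k_n^{1/2}(1-F_u^{(f,1)}(1/2))\le c$ for some constant $c$.

Fix $M>3c+3$. With a probability that has a positive limit, some $s\in[1,n/2]$ has $Mu<L_s\le2Mu$, while $V_i\le2Mu$ for all $1\le i\le n$. On this event, each $i\in[s,s+L_s-2]$ satisfies $X_i>u$ and $X_{i+1}>X_i/2$, unless $R_i>2Mu$. Given $(L_t)_{t\in\Z}$, the expected number of such exceptions is at most 1. Thus, with probability bounded away from 0, we have $k_n^{1/2}(1-\hat F_{n,u}^{(f,1)}(1/2))\ge M/3$, and hence $W_{n,u_n}^{(f,1)}(1/2)\le-1$.
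\end{Ex}

One might hope that order statistics can be used whenever the forward estimator with deterministic threshold is asymptotically normal and unbiased. This fails even for 1-dependent series.

\begin{Ex}
For $j\ge0$, divide $(2^{-j-1},2^{-j}]$ into $4(j+1)$ intervals of equal length. From each consecutive group of four, put the first and the last into a set $B$. Let $G(w)$ be the Lebesgue measure of $B\cap(0,w]$, and let $H(w):=G(w)-w/2$. Then $H(w)=o(w)$ as $w\downarrow0$, and both $H(w)$ and $\int_0^wH$ vanish at $w=2^{-j}$.

Let $U_t$ be iid uniform on $(0,1)$, independent of $(R_t)_{t\in\Z}$, and put
\[
X_t:=\max\big(R_t,\ U_tR_{t-1}\1\{1/R_{t-1}\in B\}\big).
\]
Given $R_0>u$, the pair $(R_0/u,\1\{1/R_0\in B\})$ converges to a Pareto variable and an independent fair coin. So the series is regularly varying with $\alpha=1$. It is 1-dependent and $F$ is continuous, so Theorems \ref{thm:all} and \ref{thm:os} apply.

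Fix $x_0\in(0,1)$ and write $w=1/u$. Two of $R_{-1},R_0,R_1$ exceed $x_0u$ only with probability $O(w^2)$. Hence, uniformly for $x\ge x_0$,
\begin{equation}\label{exexp}
\bar F(u)=\frac54w+\frac1w\int_0^wH+O(w^2),\qquad P\{X_0>u,\ X_1>xX_0\}=(1-x)^+G(w)+O(w^2).
\end{equation}
In particular, $\bar F^{(\Theta_1)}(x)=\frac25(1-x)^+$. Let $u_n:=2^j$ for $4^j\le n<4^{j+1}$, so that $k_n\asymp u_n$. By \eqref{exexp}, the bias of the forward estimator at $u_n$ is $O(1/u_n)=o(k_n^{-1/2})$, uniformly for $x\ge x_0$.

The set $B$ contains a neighborhood of $w_n=1/u_n$ whose relative width is of order $1/j\gg k_n^{-1/2}$. For $w=w_n(1+O(k_n^{-1/2}))$, the two expressions in \eqref{exexp} therefore differ from their values at $w_n$ by $\frac54(w-w_n)$ and $(1-x)^+(w-w_n)$, up to errors $O(w_n/k_n)$. Thus $1-q_n^1(\tau,x)\to\frac45(1-x)^+$, and \eqref{local} fails. By \eqref{osexp} below, for $x\in[x_0,1)$,
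\[
k_n^{1/2}\big(\hat F_{n,u}^{(f,1)}(x)-F^{(\Theta_1)}(x)\big)\rightsquigarrow\lambda(1-x)Z(\phi_1)-Z(\phi_{2,x}^1),
\]
with $\lambda=2/5$ for $u=u_n$, but $\lambda=4/5$ for $u=\tilde u_n$. From \eqref{cov} we get
\[
c(\phi_1,\phi_1)=\tfrac75,\qquad c(\phi_1,\phi_{2,x}^1)=\tfrac15(1-x)(3+x),\qquad c(\phi_{2,x}^1,\phi_{2,x}^1)=\tfrac25(1-x).
\]
So the order statistic increases the asymptotic variance by $\frac4{125}(1-x)^2(6-5x)>0$.
\end{Ex}

\appendix
\section*{Appendix A: Stochastic Recurrence Equations}
\setcounter{section}{1}\setcounter{equation}{0}

Let $X_t=C_tX_{t-1}+D_t$, where the $(C_t,D_t)\in[0,\infty)^2$ are iid with a Lebesgue density. Assume that $E[C_1^\alpha]=1$, $E[C_1^\alpha\log^+C_1]<\infty$ and $E[D_1^\alpha]<\infty$. The stationary solution is regularly varying and geometrically $\beta$-mixing; see \citet{BDM} and \citet[Section 2.1]{DJN}.

Write $X_h=\Pi_hX_0+V_h$ with $\Pi_h=C_1\cdots C_h$. Then $(\Pi_h,V_h)$ is independent of $X_0$, and $V_h\le X_h$. For $p\in(0,\alpha)$ we have $E[C_1^p]<1$. As in \citet{DSW}, Markov's inequality gives
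\[
P(X_h>u\mid X_0>u)\le\bar F(u/2)+2^p\big(E[C_1^p]\big)^hE\big[(X_0/u)^p\mid X_0>u\big].
\]
The last expectation is bounded for large $u$ by Karamata's theorem, so (C$_\infty$) holds. For $t\ge1$ the variable $\Theta_t=\Pi_t$ has a continuous law, and by \eqref{tcf} $\Theta_{-t}$ has no positive atoms. Hence Theorems \ref{thm:all} and \ref{thm:boot} apply to every intermediate sequence, for any $x_0,y_0>0$.

Given $X_0=u$, we have $X_t/X_0=\Pi_t+V_t/u$ for $t\ge1$. The cdf of this variable converges uniformly to that of $\Pi_t$. So \eqref{local} holds with $T=[0,\infty)$ for all positive lags, with no assumption on the bias.

\section*{Appendix B: Proofs}
\setcounter{section}{2}\setcounter{equation}{0}\setcounter{Thm}{0}

We drop the index $n$ from $k_n,v_n,l_n,r_n$ and write $K$ for constants that do not depend on $n$. Note that $\bar F(a_n)\le Kv$. Let
\[
Z_n(f):=k^{-1/2}\sum_{i=1}^n\big(f(X_{n,i})-Ef(X_{n,i})\big),
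\]
where sets are identified with their indicators. Let $\D$ be the family of all sets
\[
D_t(I,J):=\{z\mid z_0\in I,\ z_t/z_0\in J\},
\]
where $I\subset(a_n/u_n,\infty)$ and $J\subset[0,\infty)$ are intervals and $t$ is a lag. It is a VC class whose index is bounded in $n$. Put $\D(\delta):=\{D\in\D\mid P\{X_{n,0}\in D\}<\delta v\}$ and $\|\nu\|_\D:=\sup_{D\in\D}|\nu(D)|$. Suprema over $\D$ and $\D(\delta)$ can be restricted to countable subfamilies by pointwise approximation of intervals.

A \emph{$q$-block} is a random vector $T$ distributed as $(X_{n,1},\dots,X_{n,q})$. We write $\mu_T$ for the counting measure of its non-zero entries, and $\|\mu\|$ for the total variation of a measure $\mu$.

We use two classical couplings, on an enlarged probability space; see \citet{Be}, \citet{Go} and \citet[Chapter 5]{Rio}. All variables take values in Polish spaces.
\begin{itemize}
\item \emph{Berbee's coupling.} Given $B_1,\dots,B_m$, there are independent $B_1^*,\dots,B_m^*$ such that $B_j^*$ has the law of $B_j$ and $P\{B_j^*\ne B_j\}\le\beta\big((B_i)_{i<j},B_j\big)$.
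\item \emph{Maximal coupling.} Given $U$ and $(V_i)_{i\le q}$, there is a copy $(V_i^*)_{i\le q}$ of $(V_i)_{i\le q}$, independent of $U$, such that $P\{V_i^*\ne V_i\text{ for some }i>p\}\le\beta\big(U,(V_i)_{i>p}\big)$ simultaneously for all $p$.
\end{itemize}

The first lemma is a localized form of the type 2 property of VC classes studied by \citet{Pi}.

\begin{Lem}\label{lem:vc}
Let $\nu_1,\dots,\nu_m$ be independent, finitely supported random signed measures with $E\|\nu_j\|^2<\infty$. Put $\Lambda:=\sum_j\|\nu_j\|\,|\nu_j|$. Then, for $\D_0=\D$ or $\D_0=\D(\delta)$,
\[
E\sup_{D\in\D_0}\Big|\sum_j\big(\nu_j(D)-E\nu_j(D)\big)\Big|\le K\Big(E\sup_{D\in\D_0}\Lambda(D)\Big)^{1/4}\Big(\sum_jE\|\nu_j\|^2\Big)^{1/4}\le K\Big(\sum_jE\|\nu_j\|^2\Big)^{1/2}.
\]
\end{Lem}

\begin{proof}
By symmetrization it suffices to bound $E\sup_D|\sum_je_j\nu_j(D)|$ for independent random signs $e_j$. Given the $\nu_j$, this process is sub-Gaussian for the semi-metric
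\[
d^2(D,D')=\sum_j\big(\nu_j(D)-\nu_j(D')\big)^2\le\Lambda(D\triangle D').
\]
Let $\lambda:=\|\Lambda\|=\sum_j\|\nu_j\|^2$ and $\sigma^2:=\sup_{D\in\D_0}\Lambda(D)\le\lambda$. All sets of $\D_0$ lie within distance $\sigma$ of $\emptyset$. For $\eta\le\sigma$, at most $(K\lambda/\eta^2)^K$ balls of radius $\eta$ are needed to cover $\D_0$ \citep[Theorem 2.6.4]{VW}. By Dudley's bound \citep[Corollary 2.2.8]{VW}, the conditional expectation is at most
\[
K\int_0^\sigma\big(\log(K\lambda/\eta^2)\big)^{1/2}\dd\eta\le K\int_0^\sigma(\lambda/\eta^2)^{1/4}\dd\eta\le K\lambda^{1/4}\sigma^{1/2}.
\]
Now take expectations and apply H\"older's inequality.
\end{proof}

\begin{Lem}\label{lem:ui}
Assume (C). Let $T$ be a $q$-block with $q\le r$, and let $N:=\|\mu_T\|$. Then $E[N^2]\le Kqv$, and
\[
E\big[N^2\1\{N>M\}\big]\le qv\,\eta_n(M),\qquad\text{where }\lim_{M\to\infty}\limsup_{n\to\infty}\eta_n(M)=0 .
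\]
\end{Lem}

\begin{proof}
The first bound follows by expanding the square. Among the $N^2$ ordered pairs of exceedances, at most $2mN$ are at a distance less than $m$. If $N>4m$, at least half of the pairs are therefore at distance $m$ or more. Hence
\[
E\big[N^2\1\{N>4m\}\big]\le4q\bar F(a_n)\sum_{h=m}^rP(X_h>a_n\mid X_0>a_n).\qedhere
\]
\end{proof}

The next proposition is the main step. We first make long blocks independent by the usual argument. We then halve them repeatedly, each time making the two halves independent. The errors of one round are independent and centered, so Lemma \ref{lem:vc} bounds their sum by the square root of their number. Chaining with varying block lengths goes back to \citet{DMR}, and dyadic sums like that in (B2) appear in the maximal inequality of \citet{PU}.

\begin{Prop}\label{prop:couple}
Under (B) and (C) there are iid $r$-blocks $T_1,\dots,T_{m_n}$ with $m_nr/n\to1$ such that
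\[
Z_n^\circ:=k^{-1/2}\sum_{j=1}^{m_n}(\mu_{T_j}-E\mu_{T_j})\qquad\text{satisfies}\qquad\|Z_n-Z_n^\circ\|_\D\to0\ \text{ in probability}.
\]
\end{Prop}

\begin{proof}
In this proof $p$ ranges over $\{l,2l,4l,\dots\}$, and $\kappa_p:=(p\beta_{n,p}/v)^{1/2}$.

\emph{Step 1: halving.} Suppose that $m$ iid $2q$-blocks are given, with $l\le q\le n/2$. In each of them, using independent randomization, replace the second half $T'$ by its maximal coupling $T''$ with respect to the first half. The result consists of $2m$ iid $q$-blocks.

The total counting measure changes by a sum of $m$ independent copies of the centered measure $\nu=\mu_{T'}-\mu_{T''}$. Let $N'$ and $N''$ be the numbers of non-zero entries among the first $l$ entries of $T'$ and $T''$. Grouping the other positions into the ranges $(p,2p]$, we get
\[
\|\nu\|\le N'+N''+2\sum_{p<q}p\,\1\{T'\text{ and }T''\text{ differ at some position beyond }p\}.
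\]
By Lemma \ref{lem:ui} and Minkowski's inequality,
\[
\big(E\|\nu\|^2\big)^{1/2}\le K(lv)^{1/2}+2\sum_{p<q}p\,\beta_{n,p}^{1/2}.
\]
By Lemma \ref{lem:vc}, the expected $\|\cdot\|_\D$-norm of the change is thus at most
\[
K(mqv)^{1/2}\Big((l/q)^{1/2}+\sum_{p<q}(p/q)^{1/2}\kappa_p\Big).
\]
The total length $2mq$ is preserved by halving. We may therefore iterate and sum the geometric series in $q$. It follows that iid $2^iq$-blocks of total length $n'$ can be replaced with iid $q$-blocks at an expected cost of at most
\begin{equation}\label{halve}
K(n'v)^{1/2}\Big((l/q)^{1/2}+\sum_{p<2^iq}\kappa_p\Big).
\end{equation}
For $i=0$ there is no cost.

\emph{Step 2: choice of scales.} Under (B1), put $g:=l$ and $Q:=r$.

Under (B2), put $g:=2^{J_n}l$, so that $k^{1/2}\le g\le\max(l,2k^{1/2})$ and $\eps_n:=\sum_{p\le g}\kappa_p\to0$. Choose $M_n\to\infty$ so slowly that $M_n\eps_n^2\to0$ and $M_ngv=o(k^{1/2})$. Let $Q$ be the smallest of the numbers $r,2r,4r,\dots$ that is at least $M_ng$. If $Q>r$, then $Q<2M_ng$. Since $\kappa_p\le(p/g)^{1/2}\kappa_g$ for $p\ge g$, we then have
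\begin{equation}\label{kappa}
\sum_{p<Q}\kappa_p\le KM_n^{1/2}\eps_n\to0 .
\end{equation}
In both cases $g=o(Q)$ and $Qv=o(k^{1/2})$. In particular, $Q=o(n)$.

\emph{Step 3: long blocks and gaps.} Divide the sample into $m':=\lfloor n/(Q+g)\rfloor$ long blocks of length $Q$, each followed by a gap of length $g$, and a remainder. The centered counting measure of the remainder has expected total variation $O(Qv)=o(k^{1/2})$.

Apply Berbee's coupling to the long blocks and, separately, to the gaps. Each of them is changed with probability at most $\beta_{n,g}$. Under (B1), nothing is changed with probability tending to 1. Under (B2), the expected number of changed entries is at most
\[
n\beta_{n,g}\le k^{1/2}g\beta_{n,g}/v=k^{1/2}\kappa_g^2=o(k^{1/2}).
\]

By \eqref{halve}, the independent gaps can be replaced with iid $l$-blocks at an expected cost $O((m'gv)^{1/2})$. By Lemmas \ref{lem:vc} and \ref{lem:ui}, the centered counting measure of these $l$-blocks has an expected $\|\cdot\|_\D$-norm of the same order. Since $m'gv\le kg/Q=o(k)$, the gaps are negligible.

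Finally, by \eqref{halve}, \eqref{kappa} and $l=o(r)$, the independent long blocks can be replaced with $m_n=m'Q/r$ iid $r$-blocks at an expected cost $o(k^{1/2})$.
\end{proof}

\begin{Prop}\label{prop:emp}
Assume (B) and (C).
\begin{enumerate}
\item[(a)] $\|Z_n\|_\D=O_P(1)$.
\item[(b)] $\lim_{\delta\downarrow0}\limsup_nP\{\sup_{D\in\D(\delta)}|Z_n(D)|>\eta\}=0$ for all $\eta>0$.
\item[(c)] The series \eqref{cov} converge, and the finite-dimensional distributions of $Z_n$ converge to those of $Z$. The index set consists of $\phi_1$, of the $\phi_{2,x}^t$ with $x\ge x_0$ if the first half of (A) holds, of the $\phi_{3,y}^t$ with $y\ge y_0$ if its second half holds, and of $\phi_0$ if (H) holds.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\phi_0^L:=\min(\phi_0,\log L)$. This function and $\phi_{3,y}^t$ are integrals of indicators of sets in $\D$ with respect to finite measures. By Proposition \ref{prop:couple}, we may thus work with $Z_n^\circ$ for all bounded functions considered. Write $\mu_j:=\mu_{T_j}$ and $N_j:=\|\mu_j\|$.

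Part (a) follows from Lemmas \ref{lem:vc} and \ref{lem:ui}. For (b), note that
\begin{equation}\label{Lam}
\Lambda(D)=\sum_jN_j\mu_j(D)\le M\sum_j\mu_j(D)+\sum_jN_j^2\1\{N_j>M\}.
\end{equation}
By the bound used for (a), the expected supremum of \eqref{Lam} over $\D(\delta)$ is at most $M(\delta k+Kk^{1/2})+k\eta_n(M)$. Apply Lemma \ref{lem:vc} and let $n\to\infty$, $\delta\downarrow0$ and $M\to\infty$, in this order.

For (c), let $f$ and $g$ be bounded functions from the list, or of the form $\phi_0^L$ or $\1\{z_0>s\}$ with $s\ge1$. We claim that, for fixed $h$,
\begin{equation}\label{lagh}
v^{-1}E\big[f(X_{n,0})g(X_{n,h})\big]\to E\big[f(\bar Y_0)g(\bar Y_h)\big].
\end{equation}
For almost surely continuous functions, this follows from the definition of the tail process.

If $f=\phi_{2,x}^t$ or $f=\phi_{3,y}^t$, then $f$ is $\phi_1$ times a bounded lower semicontinuous function of a ratio of coordinates. Approximating that function from below by continuous ones gives almost surely continuous functions $0\le f_j\uparrow f$. By (A), $\alpha_{u_n}\to\alpha$ and \eqref{tcf}, we have $v^{-1}Ef(X_{n,0})\to Ef(\bar Y_0)$. Hence
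\[
\lim_{n\to\infty}v^{-1}E(f-f_j)(X_{n,0})=E(f-f_j)(\bar Y_0)\to0\qquad(j\to\infty).
\]
Treat $g$ in the same way. Stationarity, boundedness and monotone convergence then yield \eqref{lagh}.

Next,
\[
\frac{\cov(\mu_1(f),\mu_1(g))}{rv}=\sum_{|h|<r}\Big(1-\frac{|h|}r\Big)\frac{E[f(X_{n,0})g(X_{n,h})]}v+O(rv).
\]
By \eqref{lagh} and (C), this converges to $c(f,g)<\infty$. Lemma \ref{lem:ui} gives the Lindeberg condition, so (c) holds for the bounded functions.

Given $Y_0>s$, the process $Y/s$ has the law of $Y$. So $\1\{z_0>s\}$ has limiting variance $s^{-\alpha}\Gamma$, and the Cauchy--Schwarz inequality gives
\[
c\big(\1\{z_0>s\},\1\{z_0>s'\}\big)\le(ss')^{-\alpha/2}\Gamma .
\]
Since $\phi_0=\int_1^\infty\1\{z_0>s\}\dd s/s$, all series involving $\phi_0$ converge. By monotone convergence they are the limits of those involving $\phi_0^L$. Finally, (H) states that $Z_n(\phi_0-\phi_0^L)$ is negligible as $n\to\infty$ and then $L\to\infty$.
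\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\rho_u^t$ be the law of $X_t/X_0$ given $X_0>u$. Let $\hat\rho_u^t$ be its empirical counterpart, and put $\rho_n^t:=\rho_{u_n}^t$. For a signed measure $m$, let $\|m\|_\J$ be the supremum of $|m(J)|$ over all intervals $J$. For $u=su_n\ge a_n$ with $N_n(u)>0$, we have the identities
\begin{align}
k^{1/2}(\hat\rho_u^t-\rho_u^t)(J)&=\frac k{N_n(u)}\Big(Z_n\big(D_t((s,\infty),J)\big)-\rho_u^t(J)Z_n(\{z_0>s\})\Big),\label{id1}\\
k^{1/2}\Big(\frac1{\hat\alpha_{n,u}}-\frac1{\alpha_u}\Big)&=\frac k{N_n(u)}\Big(Z_n\big(\log^+(z_0/s)\big)-\frac1{\alpha_u}Z_n(\{z_0>s\})\Big).\label{id2}
\end{align}

\emph{Forward estimator.} Take $s=S_n:=\hat u_n/u_n$. By regular variation, $\bar F(\hat u_n)-v=o_P(v)$. Hence $\|\rho_{\hat u_n}^t-\rho_n^t\|_\J=o_P(1)$, and $N_n(\hat u_n)/k\to1$ by Proposition \ref{prop:emp}(a). The sets $D_t((S_n,\infty),J)$ and $D_t((1,\infty),J)$ differ by a set in $\D$ of probability $o_P(v)$, uniformly in $J$. So Proposition \ref{prop:emp}(b) gives
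\begin{equation}\label{exp1}
\big\|k^{1/2}(\hat\rho_{\hat u_n}^t-\rho_{\hat u_n}^t)-G_n^t\big\|_\J=o_P(1),\qquad G_n^t(J):=Z_n\big(D_t((1,\infty),J)\big)-\rho_n^t(J)Z_n(\phi_1).
\end{equation}
In particular, uniformly for $x\ge0$,
\begin{equation}\label{expf}
W_{n,\hat u_n}^{(f,t)}(x)=\rho_n^t((x,\infty))Z_n(\phi_1)-Z_n(\phi_{2,x}^t)+o_P(1).
\end{equation}

\emph{Backward estimator.} Assume (H). Then $Z_n(\phi_0)=O_P(1)$, because $|Z_n(\phi_0^L)|\le\|Z_n\|_\D\log L$. Also
\[
\big|Z_n(\log^+(z_0/S_n))-Z_n(\phi_0)\big|\le|\log S_n|\,\|Z_n\|_\D=o_P(1).
\]
Thus \eqref{id2} yields
\begin{equation}\label{expa}
k^{1/2}(\hat\alpha_{n,\hat u_n}-\alpha_{\hat u_n})=\alpha Z_n(\phi_1)-\alpha^2Z_n(\phi_0)+o_P(1).
\end{equation}
Define
\[
\Psi_a(m)(y):=\int_{(0,1/y)}z^a\,m(\mathrm dz)=\int_0^{1/y}as^{a-1}m\big((s,1/y)\big)\dd s,
\]
and let $\Psi_a'(m)(y):=\int_{(0,1/y)}z^a\log z\;m(\mathrm dz)$ be the derivative in $a$. By the second representation, $\Psi_a$ and $\Psi_a'$ are bounded linear maps from $\|\cdot\|_\J$ to the supremum norm on $[y_0,\infty)$. Their dependence on $a>0$ is continuous in operator norm.

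With $u=\hat u_n$ and $\hat\alpha=\hat\alpha_{n,u}$ we have
\[
-W_{n,u}^{(b,t)}=\Psi_{\hat\alpha}\big(k^{1/2}(\hat\rho_u^{-t}-\rho_u^{-t})\big)+k^{1/2}(\Psi_{\hat\alpha}-\Psi_{\alpha_u})(\rho_u^{-t}).
\]
By \eqref{exp1}, \eqref{expa} and the mean value theorem, uniformly for $y\ge y_0$,
\begin{equation}\label{expb}
W_{n,\hat u_n}^{(b,t)}(y)=\Psi_\alpha(\rho_n^{-t})(y)Z_n(\phi_1)-Z_n(\phi_{3,y}^t)-\big(\alpha Z_n(\phi_1)-\alpha^2Z_n(\phi_0)\big)\Psi_\alpha'(\rho_n^{-t})(y)+o_P(1).
\end{equation}
The leading terms in \eqref{expf} and \eqref{expb} do not depend on the admissible threshold. This proves (i).

\emph{Proof of (ii).} Let $\rho$ be the law of $\Theta_{-t}$. By (A) and \eqref{tcf}, $\Psi_\alpha(\rho_n^{-t})\to\Psi_\alpha(\rho)=\bar F^{(\Theta_t)}$ uniformly on $[y_0,\infty)$. For $\eta>0$, the functions $z^{-\alpha}$ and $\log z$ have bounded variation on $[\eta,1/y_0]$. Integration by parts therefore shows that $\rho_n^{-t}(J)\to\rho(J)$ uniformly over intervals $J\subset[\eta,1/y_0)$. Since $z^\alpha\log z\to0$ as $z\downarrow0$, it also shows that
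\[
\Psi_\alpha'(\rho_n^{-t})(y)\to\Psi_\alpha'(\rho)(y)=-E\big[\log\Theta_t\,\1\{\Theta_t>y\}\big]
\]
uniformly. In view of Proposition \ref{prop:emp}(c) and \citet[Theorem 1.5.6]{VW}, it remains to find finite partitions of the index sets on whose cells $Z_n(\phi_{2,x}^t)$ and $Z_n(\phi_{3,y}^t)$ oscillate little.

Partition $[x_0,\infty)$ into finitely many sets on which $F^{(\Theta_t)}$ varies by at most $\delta$. For $x<x'$ in the same cell, (A) shows that $\phi_{2,x}^t-\phi_{2,x'}^t$ is the indicator of a set in $\D(2\delta)$ for large $n$. So Proposition \ref{prop:emp}(b) applies.

For the backward functions put $w=1/y$. On the cell $w\le\eta$ we have $|Z_n(\phi_{3,y}^t)|\le\eta^\alpha\|Z_n\|_\D$. Partition $(\eta,1/y_0]$ into finitely many sets on which $\rho([\eta,w))$ varies by at most $\delta$. For $w<w'$ in the same cell,
\[
\phi_{3,1/w'}^t-\phi_{3,1/w}^t=\int_0^{w'}\alpha s^{\alpha-1}\1\big\{z\in D_{-t}\big((1,\infty),[w,w')\cap(s,\infty)\big)\big\}\dd s .
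\]
For large $n$ all these sets belong to $\D(2\delta)$, and Proposition \ref{prop:emp}(b) applies again.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:H}]
Let $f_L(x):=\log^+(x/(Lu_n))$ for $L\ge1$, and cut the sample into blocks of length $r$. By (B1) and Berbee's coupling, the odd blocks agree with independent ones with probability tending to 1, and so do the even blocks. For each of the two independent sequences, the variance of the sum of the $f_L(X_i)$ is at most
\[
(n+r)\Big(2mE[f_L(X_0)^2]+2\sum_{h=m}^rE[f_1(X_0)f_1(X_h)]\Big).
\]
By regular variation, $v^{-1}E[f_L(X_0)^2]\to2\alpha^{-2}L^{-\alpha}$. Apply Chebyshev's inequality and let $n$, $L$ and $m$ tend to $\infty$, in this order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $e(h):=\sup_{j\ge h}j^2\beta_j$, which decreases to 0. With $\bar F=\bar F(u)$, put
\[
\delta(u):=\max\big(\bar F^{1/2},e(\bar F^{-1/2})^{1/2}\big),\qquad l(u):=2\lceil\delta(u)/\bar F\rceil,\qquad r(u):=\lceil\delta(u)^{1/2}/\bar F\rceil .
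\]
As $u\to\infty$, we have $l(u)\to\infty$, $l(u)=o(r(u))$ and $r(u)\bar F\to0$. Moreover, $\beta_h\le\delta(u)^2h^{-2}$ for $h\ge l(u)/2$. In particular,
\begin{equation}\label{tailb}
\sum_{h>r(u)}\beta_h=o(\bar F(u)).
\end{equation}

(i) Take $l=l(a_n)$ and $r=r(a_n)$. Then (C) holds by (C$_\infty$). For $p\ge l$ and large $n$ we have $\beta_{n,p}\le\beta_{p+1-2\tilde t}\le4\delta(a_n)^2p^{-2}$. So the sum in (B2) is $O(\delta(a_n)l^{-1/2})=o(v^{1/2})$.

Let $\gamma_h(u):=\cov(\1\{X_0>u\},\1\{X_h>u\})$. Bound $|\gamma_h(u)|$ by $P\{X_0>u,X_h>u\}+\bar F(u)^2$ for $|h|\le r(u)$, and by $\beta_{|h|}$ otherwise. Then (C$_\infty$) and \eqref{tailb} give $\sum_h|\gamma_h(u)|\le K\bar F(u)$ for all large $u$. Hence
\begin{equation}\label{varN}
\var(N_m(u))\le Km\bar F(u)\qquad\text{for all }m\text{ and all large }u .
\end{equation}
Minkowski's inequality and Potter's bounds now yield
\begin{equation}\label{mink}
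\big(E[Z_n(\phi_0-\phi_0^L)^2]\big)^{1/2}\le K\int_L^\infty\Big(\frac{\bar F(su_n)}{\bar F(u_n)}\Big)^{1/2}\frac{\mathrm ds}s\le KL^{-\alpha/4}.
\end{equation}
This proves (H). The last assertion is Theorem \ref{thm:main} with $a_n=u_n/2$.

(ii) One direction follows from (i) and Proposition \ref{prop:emp}(c). For the converse, put $\sigma^2(u):=\sum_h\gamma_h(u)/\bar F(u)$. For fixed $u$, the central limit theorem for bounded sequences with summable mixing coefficients \citep{Ib} gives
\[
(n\bar F(u))^{-1/2}\big(N_n(u)-n\bar F(u)\big)\rightsquigarrow\mathcal N(0,\sigma^2(u)).
\]
Suppose that $\sigma^2(w_j)$ tends to a limit in $[0,\infty]\setminus\{\Gamma\}$ for some $w_j\to\infty$. Choose increasing $n_j\ge j/\bar F(w_j)$ such that, for $u=w_j$ and $n=n_j$, the two laws in the last display are within L\'evy distance $1/j$. Then $u_n:=w_j$ for $n_j\le n<n_{j+1}$ is an intermediate sequence that contradicts the assumption. Thus $\sigma^2(u)\to\Gamma$.

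Now let $a_n\to\infty$ and $r_n=o(1/\bar F(a_n))$. We may assume $r_n\ge r(a_n)$. By \eqref{tailb},
\[
\sum_{|h|\le r_n}P(X_h>a_n\mid X_0>a_n)=\sigma^2(a_n)+o(1)\to\Gamma<\infty .
\]
The terms with $|h|<m$ converge to the corresponding terms of $\Gamma$. Subtracting them gives the relation in (C).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:os}]
Recall that $X_{n-j:n}>u$ if and only if $N_n(u)>j$.

(i) By Proposition \ref{prop:emp}(a), $N_n(su_n)/k\to s^{-\alpha}$ in probability for each $s\ge1-\eps$. This gives the assertion.

(ii) Choose $M_n\to\infty$ with $M_nr=o(k^{1/2})$, and put $a_n:=u_n(M_n)$. Then $a_n\le u_n$ and $a_n/u_n\to1$. Condition (B) holds for this floor, because raising the floor does not increase $\beta_{n,h}$. Condition (C) holds too, because replacing $u_n$ with $a_n$ increases $\sum_{h=m}^rP\{X_0>u_n,X_h>u_n\}$ by at most $2rvM_nk^{-1/2}=o(v)$.

By Proposition \ref{prop:emp}(a), $N_n(a_n)=k+M_nk^{1/2}+O_P(k^{1/2})$. So $\tilde u_n>a_n$ with probability tending to 1. The upper bound on $\tilde u_n/u_n$ follows as in (i).
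\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:os}]
Since $F$ is continuous, $\tilde u_n\ne a_n$ almost surely. By Proposition \ref{prop:emp}(b), applied to one-point intervals $I$, only $o_P(k^{1/2})$ observations are tied with $\tilde u_n$. Hence $N_n(\tilde u_n)=k+o_P(k^{1/2})$. Using Proposition \ref{prop:emp}(b) once more,
\[
\tau_n:=k^{1/2}\big(\bar F(\tilde u_n)/v-1\big)=-Z_n(\phi_1)+o_P(1)\rightsquigarrow\mathcal N(0,\Gamma),\qquad\Gamma\ge1 .
\]
Define
\[
\Delta_n(\tau,x):=\frac{k^{1/2}}vE\Big[\big(\1\{X_t/X_0\le x\}-F_{u_n}^{(f,t)}(x)\big)\big(\1\{X_0>u_n(\tau)\}-\1\{X_0>u_n\}\big)\Big].
\]
This function is Lipschitz in $\tau$ with constant 1. For $\tau\ne0$ it equals $\tau(q_n^t(\tau,x)-F_{u_n}^{(f,t)}(x))$. Moreover,
\[
k^{1/2}\big(F_{u_n(\tau)}^{(f,t)}(x)-F_{u_n}^{(f,t)}(x)\big)=\frac{\Delta_n(\tau,x)}{1+\tau k^{-1/2}} .
\]
Since $\bar F(\tilde u_n)=\bar F(u_n(\tau_n))$, relation \eqref{diff} gives, uniformly in $x$,
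\begin{equation}\label{osexp}
k^{1/2}\big(\hat F_{n,\tilde u_n}^{(f,t)}(x)-\hat F_{n,u_n}^{(f,t)}(x)\big)=\Delta_n\big(-Z_n(\phi_1),x\big)+o_P(1).
\end{equation}
Under \eqref{local}, the Lipschitz functions $\sup_{x\in T}|\Delta_n(\cdot,x)|$ tend to 0 locally uniformly, so \eqref{osexp} tends to 0. If \eqref{local} fails at some $\tau$, then along a subsequence these functions are bounded away from 0 on a fixed neighborhood of $\tau$. The probability that $-Z_n(\phi_1)$ lies in this neighborhood has a positive limit, so \eqref{osexp} does not tend to 0.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boot}]
Take $a_n=u_n/2$. By (C$_\infty$) we may enlarge $r$ so that $r\ge b_n$. Let $\mu_j$ be the counting measure of the non-zero $X_{n,i}$ with $i\in I_j$. Put $N_j:=\|\mu_j\|$ and $Z_n^\xi:=k^{-1/2}\sum_j\xi_j\mu_j$. We first establish the analogs of Proposition \ref{prop:emp} and (H) for $Z_n^\xi$.

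Given the data, the measures $\xi_j\mu_j$ are independent and centered. So Lemma \ref{lem:vc} applies, with
\[
\Lambda(D)\le M\sum_j\mu_j(D)+\sum_j\xi_j^2N_j^2\1\{\xi_j^2N_j>M\}.
\]
On $\D(\delta)$ the first sum is at most $\delta k+k^{1/2}\|Z_n\|_\D$. By Lemma \ref{lem:ui}, the expectation of the second sum, divided by $k$, is negligible as $n\to\infty$ and then $M\to\infty$. This gives (a) and (b). The same lemma gives the conditional Lindeberg condition in probability.

For bounded $f,g$ as in (c), the conditional covariance is $k^{-1}\sum_j\mu_j(f)\mu_j(g)$. By (C), pairs of indices at distance $m$ or more make a negligible contribution in $L^1$ as $m\to\infty$. Pairs at a fixed lag $h$ contribute
\[
k^{-1}\sum_if(X_{n,i})g(X_{n,i+h}),
\]
up to an $L^1$-error $O(|h|/b_n)$. The mean of this sum converges by \eqref{lagh}. Its variance is $O(1/k)$ by the argument that gave \eqref{varN}. So the conditional covariance tends to $c(f,g)$ in probability.

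By \eqref{varN} and $b_nv\to0$, we have $E[N_m(u)^2]\le Km\bar F(u)$ for $m\le b_n$ and $u\ge u_n$. Minkowski's inequality then shows that the bound \eqref{mink} also holds for $Z_n^\xi$. Hence (c) holds conditionally on the data, in probability, including $\phi_0$.

The identities \eqref{id1} and \eqref{id2} remain true if we substitute the bootstrap quantities for $\hat\rho_u^t,\hat\alpha_{n,u},N_n(u)$, the estimators $\hat\rho_u^t,\hat\alpha_{n,u}$ for $\rho_u^t,\alpha_u$, and $Z_n^\xi$ for $Z_n$. By \eqref{exp1} and \eqref{expa}, $\|\hat\rho_{\hat u_n}^t-\rho_n^t\|_\J\to0$ and $\hat\alpha_{n,\hat u_n}\to\alpha$ in probability. The derivation of \eqref{expf} and \eqref{expb} therefore gives the same expansions for $W_n^*$, with $Z_n^\xi$ in place of $Z_n$.

The finite partitions from the proof of Theorem \ref{thm:main} approximate $W_n^*$ and $W$ uniformly by finite-dimensional vectors, with errors that are arbitrarily small in probability. The conditional laws of these vectors converge by (c), and the assertion follows.
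\end{proof}

\begin{thebibliography}{99}\small
\bibitem[Basrak and Segers(2009)]{BS} Basrak, B., Segers, J.: Regularly varying multivariate time series. Stoch. Process. Appl. 119, 1055--1080 (2009)
\bibitem[Berbee(1979)]{Be} Berbee, H.: Random Walks with Stationary Increments and Renewal Theory. Mathematical Centre Tracts 112, Amsterdam (1979)
\bibitem[Buraczewski et al.(2016)]{BDM} Buraczewski, D., Damek, E., Mikosch, T.: Stochastic Models with Power-Law Tails. Springer (2016)
\bibitem[Daouia et al.(2026)]{DHS} Daouia, A., Hachem, J., Stupfler, G.: Extreme value inference for heterogeneous heavy-tailed data: a derandomization theory. TSE Working Paper 1727 (2026)
\bibitem[Davis et al.(2018)]{DDSW} Davis, R.A., Drees, H., Segers, J., Warcho\l, M.: Inference on the tail process with application to financial time series modelling. J. Econometrics 205, 508--525 (2018)
\bibitem[Davis and Mikosch(2009)]{DM} Davis, R.A., Mikosch, T.: The extremogram: a correlogram for extreme events. Bernoulli 15, 977--1009 (2009)
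\bibitem[Doukhan et al.(1995)]{DMR} Doukhan, P., Massart, P., Rio, E.: Invariance principles for absolutely regular empirical processes. Ann. Inst. H. Poincar\'e Probab. Statist. 31, 393--427 (1995)
\bibitem[Drees et al.(2021)]{DJN} Drees, H., Jan{\ss}en, A., Neblung, S.: Cluster based inference for extremes of time series. Stoch. Process. Appl. 142, 1--33 (2021)
\bibitem[Drees and Kne\v{z}evi\'c(2020)]{DK} Drees, H., Kne\v{z}evi\'c, M.: Peak-over-threshold estimators for spectral tail processes: random vs deterministic thresholds. Extremes 23, 465--491 (2020)
\bibitem[Drees and Neblung(2021)]{DN} Drees, H., Neblung, S.: Asymptotics for sliding blocks estimators of rare events. Bernoulli 27, 1239--1269 (2021)
\bibitem[Drees and Rootz\'en(2010)]{DR} Drees, H., Rootz\'en, H.: Limit theorems for empirical processes of cluster functionals. Ann. Statist. 38, 2145--2186 (2010)
\bibitem[Drees et al.(2015)]{DSW} Drees, H., Segers, J., Warcho\l, M.: Statistics for tail processes of Markov chains. Extremes 18, 369--402 (2015)
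\bibitem[Goldstein(1979)]{Go} Goldstein, S.: Maximal coupling. Z. Wahrsch. verw. Gebiete 46, 193--204 (1979)
\bibitem[Ibragimov(1962)]{Ib} Ibragimov, I.A.: Some limit theorems for stationary processes. Theory Probab. Appl. 7, 349--382 (1962)
\bibitem[Kulik and Soulier(2020)]{KS} Kulik, R., Soulier, P.: Heavy-Tailed Time Series. Springer (2020)
\bibitem[Kulik et al.(2019)]{KSW} Kulik, R., Soulier, P., Wintenberger, O.: The tail empirical process of regularly varying functions of geometrically ergodic Markov chains. Stoch. Process. Appl. 129, 4209--4238 (2019)
\bibitem[Peligrad and Utev(2005)]{PU} Peligrad, M., Utev, S.: A new maximal inequality and invariance principle for stationary sequences. Ann. Probab. 33, 798--815 (2005)
\bibitem[Pisier(1984)]{Pi} Pisier, G.: Remarques sur les classes de Vapnik--\v{C}ervonenkis. Ann. Inst. H. Poincar\'e Probab. Statist. 20, 287--298 (1984)
\bibitem[Rio(2017)]{Rio} Rio, E.: Asymptotic Theory of Weakly Dependent Random Processes. Springer (2017)
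\bibitem[Scheffel et al.(2026)]{SOS} Scheffel, I., Oesting, M., Stupfler, G.: Central limit theory for serial tail dependence estimators in heavy-tailed long memory linear time series. arXiv:2608.10944 (2026)
\bibitem[Smith(1992)]{Sm} Smith, R.L.: The extremal index for a Markov chain. J. Appl. Probab. 29, 37--45 (1992)
\bibitem[Stupfler(2019)]{St} Stupfler, G.: On a relationship between randomly and non-randomly thresholded empirical average excesses for heavy tails. Extremes 22, 749--769 (2019)
\bibitem[van der Vaart and Wellner(1996)]{VW} van der Vaart, A.W., Wellner, J.A.: Weak Convergence and Empirical Processes. Springer (1996)
\end{thebibliography}

\end{document}
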